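# Goldstone Superfield Action for Partially Broken $N=2$ AdS$_5$ Supersymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an off-shell Goldstone superfield action for the $1/2$ partial breaking of the $N=2$ AdS$_5$ supersymmetry $SU(2,2|2)$. The Goldstone superfield is the ordinary $N=2$ Maxwell superfield strength, and the bosonic sector is the Dirac–Born–Infeld action of a D3-brane on AdS$_5\times S^1$. The action, auxiliary fields included, is found in closed form in terms of a nonlinearly constrained multiplet. We prove, to all orders in derivatives, that this multiplet is locally equivalent to the linear Maxwell one and that the action is an $N=2$ superspace integral. On a flat background the same argument gives, to all orders, an $N=2$ Born–Infeld superfield action with partially broken $N=4$ supersymmetry.

&nbsp;

**1. Introduction.** In theories with partial breaking of global supersymmetry (PBGS), a superbrane is described by Goldstone superfields on which the unbroken supersymmetry acts linearly and off shell [1, 2].

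Few such actions are known on AdS backgrounds. For $SU(2,2|1)$ the problem was posed by Kuzenko and McArthur [3] and solved by Bellucci, Ivanov and Krivonos [4], whose actions have four manifest supersymmetries and no vector field. Both papers leave open the next case, $SU(2,2|2)$. Here the Goldstone multiplet should be the $N=2$ Maxwell multiplet and the brane a D3-brane on AdS$_5\times S^1$. The Green–Schwarz action is known [5], but its supersymmetry closes only on shell. The $N=2$ superfield actions of [6] realize the superconformal group linearly and capture only part of the D3-brane action.

To our knowledge, even the flat version of the problem has not been settled. The $N=2$ Born–Infeld action with hidden $N=4$ supersymmetry has been computed through the tenth order in fields [7, 8, 9]. The computation rests on an infinite system of constraints whose consistency and local solvability were checked only for the terms found [8]. The component actions of [10, 11] have no auxiliary fields.

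This letter solves both problems. Let $W$ be the Maxwell superfield strength,
$$\bar D^i_{\dot\alpha}W=0,\qquad D^{ij}W=\bar D^{ij}\bar W. \tag{1}$$
We prove that there is an action
$$S=c_0\Big(\int d^4x\,d^4\theta\,W^2+{\rm c.c.}\Big)+c_1\int d^{12}z\,\ln W\ln\bar W+\sum_{k\ge1}\int d^{12}z\,L_k ,\qquad c_0\neq0, \tag{2}$$
where $L_k$ is a polynomial in $W^{\pm1}$, $\bar W^{\pm1}$ and their covariant derivatives, homogeneous of degree $-2k$. It has the following properties.

*(a) It is invariant under a local realization of $SU(2,2|2)$ on $W$ which closes off shell. The $N=2$ Poincaré supersymmetry acts in the standard linear way.*

*(b) An invertible local change of the component fields brings it to the closed form*
$$S=\int Z-\int d^4x\,\sqrt{1-\vec u^{\,2}}\;\sqrt{-\det(g+\mathcal F)} . \tag{3}$$

Here $\vec u$ is an auxiliary $SU(2)$ triplet, while $g$, $\mathcal F$ and $Z$ are the induced metric, the field strength and the Wess–Zumino form, with all their fermionic terms.

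*On the flat background, (a) and (b) hold for an action $c_0\int d^4x\,d^4\theta\,(W^2+\dots)+{\rm c.c.}$ that is polynomial at each order in the fields. The symmetry is then the $(2,0)$, $d=6$ super-Poincaré group, which contains $N=4$, $d=4$ supersymmetry with a complex central charge.*

All series are formal, and "local" means local at each order.

We first impose the usual superembedding constraints and derive (3) by the closed-form method of [12]. This step follows Drummond and Howe [13], who obtained the analogous auxiliary-field factor for the space-filling $N=1$ brane and anticipated one in $d=6$. The main new step is to show that these constraints can be solved, locally and covariantly, in terms of an arbitrary $W$ obeying (1). The obstructions lie in a spinorial cohomology group of the type introduced in [14], and we prove that this group vanishes. The same result then converts (3) into (2).

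&nbsp;

**2. Goldstone $N=2$ Maxwell multiplet in a flat background.** We use six-dimensional notation, with a mostly plus metric and $M=(a,a')$, $a=0,\dots,3$, $a'=4,5$. Spinors are symplectic Majorana–Weyl. We suppress conjugation bars and the factors of $i$ required by reality. For commuting spinors, $\lambda\Gamma^M\mu$ is symmetric, $\lambda\Gamma^{MNP}\mu$ is antisymmetric, and
$$\Gamma_M\lambda\,(\lambda\Gamma^M\lambda)=0 . \tag{4}$$
Forms are graded by total parity, so that $d\theta$ commutes. On flat $N=2$, $d=4$ superspace we put
$$\Pi^a=dx^a+\theta\Gamma^ad\theta,\qquad d=\Pi^a\partial_a+d\theta\,D,\qquad Q\equiv\lambda D,\qquad Q^2=-(\lambda\Gamma^a\lambda)\,\partial_a .$$

The Goldstone superfields are the transverse coordinates $y^{a'}(x,\theta)$ and $\chi(x,\theta)$. The Cartan forms of $(2,0)$ supersymmetry are
$$e^a=\Pi^a+\chi\Gamma^ad\chi,\qquad e^{a'}=dy^{a'}+2\,d\theta\,\Gamma^{a'}\chi,\qquad E^+=d\theta,\qquad E^-=d\chi . \tag{5}$$
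Define
$$E^1=\frac{E^++E^-}{\sqrt2},\quad E^2=\Gamma_{0123}^{-1}\,\frac{E^+-E^-}{\sqrt2},\quad p^M=E^1\Gamma^ME^1,\quad q^M=E^2\Gamma^ME^2,\quad \gamma=e^M\Gamma_M . \tag{6}$$
Then $de^M=p^M+q^M$. We also need the forms
$$\begin{aligned}
H&=e^M(p-q)_M=2e^aE^+\Gamma_aE^-+e^{a'}\big(E^+\Gamma_{a'}E^++E^-\Gamma_{a'}E^-\big),\\
F_3&=2E^1\gamma E^2,\qquad F_5=\tfrac13E^1\gamma^3E^2 .
\end{aligned}\tag{7}$$
By (4), $p^M\Gamma_ME^1=q^M\Gamma_ME^2=0$, which gives
$$dH=dF_3=0,\qquad dF_5=-HF_3 . \tag{8}$$

Introduce a one-form superfield $A$, and call the degree of homogeneity in $(y,\chi,A)$ the *weight*. The form $H$ has parts $H_w$ of weights $w=1,3$. If $\mathcal E$ is the vector field that rescales $y$ and $\chi$, then $B=\sum_w w^{-1}i_{\mathcal E}H_w$ obeys $dB=H$. This $B$ is invariant under the unbroken supersymmetry and under $G=SO(1,3)\times SU(2)\times U(1)$. With $\hat y=y^{a'}\Gamma_{a'}$,
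$$B=d\theta\,\hat y\,d\theta-2\Pi^a\,d\theta\,\Gamma_a\chi+(\text{weight }3). \tag{9}$$
The two-form $\mathcal F=dA+B$ is invariant under the whole supergroup, provided $A$ compensates the variation of $B$. By (8), the invariant five-form
$$\Omega=F_5+\mathcal F F_3$$
is closed. We write $\Omega=dZ$, where $Z=C_4+dA\,C_2$, $dC_2=F_3$ and $dC_4=F_5+BF_3$.

Let $\nabla=D+N^a\partial_a$ be the eight odd vector fields defined by $i_\nabla e^a=0$. We impose the constraints
$$i_\nabla e^{a'}=0,\qquad i_\nabla\mathcal F=0 . \tag{10}$$
They say that $e^M$ and $\mathcal F$ have a common kernel of rank $0|8$, so they are covariant. In Sec. 4 we show that they do not imply equations of motion. Here we find their invariant action.

At a given point, rotate the frame by $SO(1,5)$ so that $e^{a'}=0$ on the worldvolume. Then $\mathcal F=\frac12e^ae^b\mathcal F_{ab}$. In eqs. (11)–(14), $E^{1}$ and $E^2$ stand for their components along $\nabla$. Evaluating $de^M=p^M+q^M$ and $d\mathcal F=H$ on two $\nabla$'s gives $(p+q)^{a'}=0$ and $(p-q)_b=(p+q)^a\mathcal F_{ab}$. Equivalently,
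$$q_{a'}=-p_{a'},\qquad q_a=\big[(\eta+\mathcal F)(\eta-\mathcal F)^{-1}p\big]_a,\qquad T^a\equiv(p+q)^a=2\big[(\eta-\mathcal F)^{-1}p\big]^a . \tag{11}$$

To solve (11) we use the matrices familiar from $\kappa$-symmetry [15]. With ${\rm vol}=e^0e^1e^2e^3$, define $\mathcal G$ and $\Sigma^b$ by the parts of degree four and three of $\exp(\gamma)\exp(\mathcal F)$:
$$\tfrac1{24}\gamma^4+\tfrac12\mathcal F\gamma^2+\tfrac12\mathcal F^2=\mathcal G\,{\rm vol},\qquad \tfrac16\gamma^3+\mathcal F\gamma=\Sigma^b\,i_b{\rm vol}.$$
On the even part of $\exp(\gamma)$, left and right multiplication by $\Gamma_a$ give the even part of $(i_a\pm e_a)\exp(\gamma)$. Five-forms vanish and $i_a\mathcal F=\mathcal F_{ab}e^b$, so
$$\Gamma_a\mathcal G=(\eta-\mathcal F)_{ab}\Sigma^b,\qquad \mathcal G\Gamma_a=-(\eta+\mathcal F)_{ab}\Sigma^b,\qquad [\mathcal G,\Gamma_{a'}]=0 . \tag{12}$$
A generic $\mathcal F$ can be brought to the form $f_1e^0e^1+f_2e^2e^3$, for which $\mathcal G=(\Gamma_{01}+f_1)(\Gamma_{23}+f_2)$. Hence the reversed matrix $\tilde{\mathcal G}$ satisfies
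$$\tilde{\mathcal G}\mathcal G=-\rho^2,\qquad \rho\equiv\sqrt{-\det(\eta+\mathcal F)} .$$

It follows from (12) that $E^2=\rho\,\mathcal G^{-1}E^1$ solves (11). Any other solution differs from this one by a linear map $U$ that preserves the six quadrics $\lambda\Gamma^M\lambda$. Such a map commutes with all $\Gamma_{MN}$, and so belongs to $SU(2)$. Near the vacuum, therefore,
$$E^2=\rho\,\mathcal G^{-1}UE^1,\qquad U=u_0+i\vec u\cdot\vec\tau,\qquad u_0=\sqrt{1-\vec u^{\,2}} . \tag{13}$$

By (7) and (10), $\Omega$ vanishes on three or more $\nabla$'s. Its component with two $\nabla$'s follows from (12), (13) and $E^1\Gamma_aUE^1=u_0p_a$:
$$2E^1\Sigma^bE^2\,i_b{\rm vol}=2\rho\,u_0\big[(\eta-\mathcal F)^{-1}p\big]^b\,i_b{\rm vol}=u_0\,\rho\,T^b\,i_b{\rm vol}. \tag{14}$$
This equals the same component of $dK$, where $K=u_0\,\rho\,{\rm vol}$. Thus $\Omega-dK={\rm vol}\,\nu$ for some one-form $\nu$ along $d\theta$. Closure requires $T^b\,i_b{\rm vol}\,\nu=0$, so $\nu=0$. We conclude that
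$$d(Z-K)=0 . \tag{15}$$

The action is
$$S=\int_{\theta=0}(Z-K),$$
which is (3). By (15), it changes only by a boundary term under any infinitesimal diffeomorphism of the worldvolume superspace. Under the target supergroup, $K$ is invariant and $Z$ changes by an exact form. In the static gauge each symmetry is a combination of these two operations, so $S$ is invariant on every solution of (10).

&nbsp;

**3. AdS$_5\times S^1$ background.** Consider the supercoset $SU(2,2|2)/[SO(1,4)\times SU(2)]$, of dimension $6|16$. It is the fixed locus, in the AdS$_5\times S^5$ superspace, of the $SU(2)\subset SU(4)$ that commutes with $SU(2,2|2)$. Its Cartan forms therefore obey the restriction of the structure equations of [5]. For unit radius these read
$$\mathcal De^M=p^M+q^M,\qquad \mathcal DE^1=\tfrac12\Gamma_*\gamma E^2,\qquad \mathcal DE^2=-\tfrac12\Gamma_*\gamma E^1,\qquad \Gamma_*=\Gamma_{01234}. \tag{16}$$
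Here $e^5$ points along $S^1$, and $\mathcal D$ contains the $SO(1,4)\times SU(2)$ connection.

The identities (8) continue to hold [5], with $H$ and $F_3$ unchanged and
$$F_5=\tfrac13E^1\gamma^3E^2+4\,e^0e^1e^2e^3e^4 . \tag{17}$$
To check the coefficient, note that (16) adds $\frac16E^1\gamma^3\Gamma_*\gamma E^1$ to $dF_5$. This contains $-4p^4e^0e^1e^2e^3$, which is cancelled by the derivative of the last term in (17). As in [16], the three-forms have invariant potentials. Using $\Gamma_*^2=-1$ one finds
$$B=2E^1\Gamma_*E^2,\qquad C_2=E^2\Gamma_*E^2-E^1\Gamma_*E^1 . \tag{18}$$

Following the $N=1$ construction of [3], we take the coset element and transverse coordinates to be
$$e^{x\mathsf P+\theta\mathsf Q}\,e^{\xi\mathsf S}\,e^{\phi\mathsf D+\vartheta\mathsf J},\qquad y^4+iy^5=e^{\phi+i\vartheta},\qquad \chi=\hat y\,\xi .$$
The last exponential only rescales and rotates the Cartan forms of the first two. Rotating the frame by the angle $\vartheta$ in the $45$ plane, and defining $E^\pm$ by (6), we get
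$$\begin{aligned}
e^a&=|y|\,\Pi^a+|y|^{-1}\omega_K^a, & e^{a'}&=|y|^{-1}\big(dy^{a'}+2\,d\theta\,\Gamma^{a'}\chi\big)+O(\Pi\,\xi^2),\\
E^+&=|y|^{1/2}\big(d\theta+\Pi^a\Gamma_a\xi\big), & E^-&=|y|^{-3/2}\,\hat y\,\omega_S .
\end{aligned}\tag{19}$$
The forms $\omega_S=d\xi+\dots$ and $\omega_K^a$ are independent of $y$, polynomial in $\xi$, and linear in $\Pi$, $d\theta$ and $d\xi$. We shall not need their explicit form. The numerical coefficients in (19) are fixed by the terms of (16) linear in $\xi$.

Since $\xi$ has weight zero,
$$B=|y|^{-1}\big(E^+\hat yE^+-E^-\hat yE^-\big)=d\theta\,\hat y\,d\theta-2\Pi^a\,d\theta\,\Gamma_a\chi+O(\Pi^2)+(\text{weight }{-1}). \tag{20}$$
The leading terms are those of (9). The expansion now runs in decreasing weights, and by scale invariance it is the derivative expansion.

We again impose (10). The derivation of (15) used only the torsion equation, the identities (8), and the pointwise $SO(1,5)$ covariance of (7). The new term in (17) vanishes on the worldvolume, where only four of the $e^M$ are independent. Hence (15) holds, and (3) is $SU(2,2|2)$ invariant. Its bosonic part is
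$$S_B=\int d^4x\,|y|^4\left[1-\sqrt{1-\vec u^{\,2}}\,\sqrt{-\det\Big(\eta_{ab}+\frac{\partial_ay\cdot\partial_by}{|y|^4}+\frac{F_{ab}}{|y|^2}\Big)}\,\right]. \tag{21}$$

The weight-four part of $Z$ can be taken to be that of $\frac14i_{\mathcal E}F_5$, namely $|y|^4\,\Pi^0\Pi^1\Pi^2\Pi^3$. It cancels the weight-four part of $K$, so the full action starts at weight two.

The auxiliary field equation is $\vec u=0$. It reduces (3) to the Green–Schwarz action of [5], restricted to AdS$_5\times S^1$ and taken in the gauge $\theta=0$. If also $F_{ab}=0$, then (21) is the bosonic 3-brane action of [4], up to conventions.

&nbsp;

**4. Solving the constraints.** We treat the two backgrounds together. A term is said to be of *order* $k$ if its weight is $1+2k$ in the flat case, or $1-2k$ in the AdS case.

Let $(\tilde\Pi^a,d\theta)$ be the coframe dual to $(\partial_a,\nabla)$. Write $\lambda$ for $d\theta$, and expand
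$$\mathcal F=c(\lambda)+\tilde\Pi^ac_a(\lambda)+O(\tilde\Pi^2),\qquad |y|\,e_{a'}=-c_{a'}(\lambda)+O(\tilde\Pi),$$
omitting the factor $|y|$ in the flat case. The constraints (10) are $c=c_M=0$.

Put $A=\mathsf a(\lambda)+\Pi^aA_a$, $A_{a'}=y_{a'}$ and $\partial_{a'}=0$. By (5), (9), (19) and (20), the parts of order zero are the same in both backgrounds:
$$c^{(0)}=Q\mathsf a+(\lambda\Gamma^M\lambda)A_M,\qquad c^{(0)}_M=\partial_M\mathsf a-QA_M-2\lambda\Gamma_M\chi . \tag{22}$$
Their vanishing defines the standard $N=2$ Maxwell multiplet [17]. That is, $W=y^4+iy^5$ obeys (1), and $\chi$ consists of $DW$ and $\bar D\bar W$.

Setting $\tilde\Pi=0$ in $d\mathcal F=H$ gives an identity valid for *unconstrained* superfields:
$$(\lambda\nabla)\,c+t^Mc_M=0,\qquad t^M=\lambda\Gamma^M\lambda+\dots . \tag{23}$$
Here $t^a$ comes from $d\tilde\Pi^a$ and $t^{a'}$ from the last term of $H$ in (7). The omitted terms of $t^M$, and the difference $\nabla-D$, raise the order.

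We use two algebraic facts.

- The complex solutions of $\lambda\Gamma^M\lambda=0$ (pure spinors) are the $4\times2$ matrices of rank at most one. A quadric that vanishes on them is a combination of the $\lambda\Gamma^M\lambda$, since ${\rm Sym}^2(\mathbf 4,\mathbf 2)=(\mathbf{10},\mathbf 3)+(\mathbf 6,\mathbf 1)$.
- For $c_M$ linear in $\lambda$,
$$(\lambda\Gamma^M\lambda)\,c_M(\lambda)=0\quad\Longleftrightarrow\quad c_M=\lambda\Gamma_M\eta\ \text{ for some spinor }\eta. \tag{24}$$
Indeed, $c_M$ has two irreducible parts, of dimensions $8$ and $40$. The first is annihilated by (4), and the second is not, because the map is nonzero.

Let $\mathcal A$ be the algebra of polynomials in $W$, $\bar W$ and their covariant derivatives, subject to (1). In the AdS case we adjoin $W^{-1}$ and $\bar W^{-1}$. Let $\mathcal A_h$ be its part of weight $h$. Let $\mathcal C^k_h$ be the space of $G$-invariant polynomials of degree $k$ in a pure spinor $\lambda$, with coefficients in $\mathcal A_h$. On these spaces $Q^2=0$.

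**Lemma.** *If $h\ne0,1$, every $Q$-closed element of $\mathcal C^2_h$ belongs to $Q\,\mathcal C^1_h$.*

The proof reduces the question to the cohomology of single supercharges, in the spirit of the pure spinor analysis of deformations in [18]. Its first step is the argument used for the superconformal index [19].

*Proof.* We pass to two-component notation. Let $l$, $\bar l$ and $j$ be twice the Cartan weights of the two Lorentz $sl(2)$'s and of $su(2)$. Let $\Delta$ be the dimension and $r$ the $U(1)$ charge, with $\Delta(W)=1$, $r(W)=2$ and $r(D)=-1$. The highest-weight derivatives
$$\delta=D^+_+,\qquad \bar\delta=\bar D^+_{\dot+}$$
have $(l,\bar l,j,r)=(1,0,1,-1)$ and $(0,1,1,1)$. They square to zero, anticommute with each other, and commute with the three raising operators $R_1,R_2,R_3$.

*Step 1: linear expressions.* Let $\mathcal V$ be the span of the $x$-derivatives of
$$W,\quad\bar W,\quad\psi^i_\alpha=D^i_\alpha W,\quad\bar\psi^i_{\dot\alpha},\quad F_{\alpha\beta},\quad\bar F_{\dot\alpha\dot\beta},\quad X^{ij}=D^{ij}W,$$
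modulo the Bianchi identity for $F$. The off-shell Maxwell multiplet is superconformal, so $\mathcal V$ is an $su(2,2|2)$ module. The anticommutator of $\delta$ with its conjugate conformal supercharge is proportional to $\beta=\Delta+l-j+r/2$. Hence $H(\mathcal V,\delta)$ lies at $\beta=0$. The values of $\beta$ are

| $W$ | $\bar W$ | $\psi$ | $\bar\psi$ | $F$ | $\bar F$ | $X$ | $\partial$ |
|---|---|---|---|---|---|---|---|
| $2$ | $0$ | $2+l-j$ | $1-j$ | $2+l$ | $2$ | $2-j$ | $1+l$ |

All are non-negative, and the Bianchi identity has $\beta\ge2$. So the subspace $\beta=0$ is freely generated over $\mathbb C[\partial_{-\dot\alpha}]$ by $\bar W$, $\bar\psi^+_{\dot\alpha}$, $\psi^+_-$, $X^{++}$ and $F_{--}$. The only nonzero variations are
$$\delta\psi^+_-\propto X^{++},\qquad \delta F_{--}\propto\partial_{-\dot\alpha}\bar\psi^{+\dot\alpha}.$$
Therefore $H(\mathcal V,\delta)$ has the basis
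$$\partial_{-\dot\alpha_1}\cdots\partial_{-\dot\alpha_k}\bar W,\qquad \partial_{-(\dot\alpha_1}\cdots\partial_{-\dot\alpha_k}\bar\psi^+_{\dot\beta)},\qquad k\ge0 . \tag{25}$$
Since $\bar\delta\bar W=\bar\psi^+_{\dot+}$, the operator $\bar\delta$ maps the first family injectively into the second. The cokernel is spanned by $(\partial_{-\dot-})^k\bar\psi^+_{\dot-}$. Thus every class in $H(\mathcal V,\delta+\bar\delta)$ has $j-l-\bar l=2k+2\ge2$.

*Step 2: products.* For either differential, $\mathcal V$ splits into its cohomology and contractible pairs. These pairs can be chosen to include $(W,\delta W)$ and, for $\delta+\bar\delta$, also $(\bar W,\bar\delta\bar W)$. The algebra $\mathcal A$ is the corresponding tensor product.

A pair contributes only constants to the cohomology, unless its first member has been inverted. In that case it also contributes $\delta W/W$ or $\bar\delta\bar W/\bar W$. Both of these have $h=0$ and $j-l-\bar l=0$, and the first has $j-l=r+l=0$. The Künneth formula and Step 1 now give two statements.

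(i) *A nonzero class in $H(\mathcal A_h,\delta+\bar\delta)$ with $j-l-\bar l\le2$ has $h=0$ or $h=1$.*

(ii) *A nonzero class in $H(\mathcal A_h,\delta)$ has $j-l\ge0$. If $j-l=0$, then $r+l=-2h$.*

For (ii), note that undifferentiated $\bar W$ is the only element of (25) with $j-l=0$.

*Step 3: an auxiliary complex.* For $n,\bar n\in\mathbb Z$ and $\epsilon\in\{0,1\}^3$, take the subspace of $\mathcal A_h$ with
$$l=n+2\epsilon_1,\quad \bar l=\bar n+2\epsilon_2,\quad j=n+\bar n+2\epsilon_3,\quad r=\bar n-n,\quad \Delta=\Delta_0+\tfrac12(n+\bar n), \tag{26}$$
where $\Delta_0$ is arbitrary but fixed. Assign to it the degree $n+\bar n+\epsilon_1+\epsilon_2+\epsilon_3$, and let $\mathcal T$ be the direct sum of these spaces.

The differential of $\mathcal T$ is $\delta+\bar\delta+\sum_s\pm R_s$, with the usual Koszul signs. Its terms raise $n$, $\bar n$ and $\epsilon_s$, respectively. In each degree $\mathcal T$ is finite-dimensional, because $\Delta-h$ fixes the number of derivatives, and $h$ and $r$ then fix the powers of $W$ and $\bar W$. The spectral sequences used below therefore converge.

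Consider the subcomplex $\mathcal T_+$ with $n,\bar n\ge0$. There the $R_s$ are surjective. So $\mathcal T_+$ has the same cohomology as the complex of highest-weight vectors of weights $(n,\bar n,n+\bar n)$, with differential $\delta+\bar\delta$.

This last complex is the part of $(\mathcal C_h,Q)$ with the given $\Delta_0$. Indeed, a pure spinor has the form $\lambda=(\zeta^\alpha v_i,\bar\zeta^{\dot\alpha}v_i)$. An invariant of degree $(n,\bar n,n+\bar n)$ in $(\zeta,\bar\zeta,v)$ is determined by its value at $\zeta=\bar\zeta=v=(1,0)$, which is an arbitrary highest-weight vector of these weights. At that point $Q=\delta+\bar\delta$.

*Step 4: vanishing.* Let $\mathcal T'$, $\mathcal T''$ and $\mathcal T_-$ be the quotient complexes of $\mathcal T$ with $\bar n<0$, with $n<0$, and with both negative. They form an exact sequence
$$0\to\mathcal T_+\to\mathcal T\to\mathcal T'\oplus\mathcal T''\to\mathcal T_-\to0 . \tag{27}$$

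The complex $\mathcal T$ is acyclic. By (26), $j-l-\bar l=2(\epsilon_3-\epsilon_1-\epsilon_2)\le2$, so its $(\delta+\bar\delta)$-cohomology vanishes by (i).

Next, filter $\mathcal T'$ by $\bar n$. The layer $\bar n=-1$ is acyclic, since $R_2$ is an isomorphism from $\bar l=-1$ to $\bar l=1$. In a layer with $\bar n\le-2$ we have
$$j-l=\bar n+2\epsilon_3-2\epsilon_1,\qquad r+l=\bar n+2\epsilon_1 .$$
By (ii), a nonzero $\delta$-class there requires $\bar n=-2$, $\epsilon_3=1$ and $\epsilon_1=0$. Then $j-l=0$ and $r+l=-2$, so $h=1$, which is excluded. Hence $\mathcal T'$ is acyclic, and by conjugation so is $\mathcal T''$.

Now (27) gives $H^2(\mathcal T_+)\cong H^0(\mathcal T_-)$. In $\mathcal T_-$ the layers with $n=-1$ or $\bar n=-1$ are acyclic, and all other terms have degree at most $-1$. So $H^0(\mathcal T_-)=0$. $\square$

We can now solve (10). Let $\Psi=(y,\chi,A)$, and let $\Psi_0$ be an arbitrary linear Maxwell multiplet. From now on $W$ denotes its strength. We seek
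$$\Psi=\Psi_0+\sum_{k\ge1}\Psi_k[W], \tag{28}$$
where $\Psi_k$ is $G$-covariant, has order $k$, and has components in $\mathcal A$.

Suppose that $c$ and $c_M$ vanish below order $k\ge1$. Their parts of order $k$ have coefficients in $\mathcal A$, since $A$ enters only through $dA$. By (23) they satisfy
$$Qc^{(k)}+(\lambda\Gamma^M\lambda)\,c^{(k)}_M=0 . \tag{29}$$
Thus $c^{(k)}$ is $Q$-closed on pure spinors. Its weight $1\pm2k$ is neither $0$ nor $1$, so the Lemma gives
$$c^{(k)}=Qb(\lambda)+(\lambda\Gamma^M\lambda)\,b_M ,$$
with $b$ and $b_M$ local and covariant. They can be chosen real and of the correct dimension.

By (22), the shift $\mathsf a\to\mathsf a-b$, $A_M\to A_M-b_M$ removes $c^{(k)}$. Equations (29) and (24) then give $c^{(k)}_M=\lambda\Gamma_M\eta$, which is removed by $\chi\to\chi+\eta/2$. Neither shift affects lower orders. This defines $\Psi_k$ and completes the induction.

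Conversely, every formal solution of (10) has the form (28). If it agrees with (28) below some order, the leading term of the difference solves the linear constraints and can be absorbed in $\Psi_0$. This determines $\Psi_0$ uniquely and locally, and the same argument applies to infinitesimal variations of a solution.

The action of the supergroup on the solutions of (10) therefore becomes a local action on $\Psi_0$. It closes up to gauge transformations, and hence exactly on $W$, without any equation of motion. Since the $\Psi_k$ are built from covariant derivatives, the Poincaré supersymmetry acts on $W$ in the standard way.

Finally, at lowest order (13) identifies $\vec u$ with the triplet part of $D\chi$. In the flat case this gives $u^{ij}\propto X^{ij}$. In the AdS case it gives $|y|^2u^{ij}\propto X^{ij}+(\text{fermion bilinears})$. So the change of component fields
$$(W,\psi,A_a,X)\ \to\ (y,\chi,A_a,\vec u)$$
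is invertible order by order. Substituting (28) into (3) gives a functional $S[W]$ with the properties (a) and (b).

&nbsp;

**5. $N=2$ Goldstone superfield action.** It remains to write $S[W]$ as a superspace integral. We use the Mezincescu prepotential [20], $\delta W=\bar D^4D^{ij}\delta V_{ij}$, where $\delta$ now denotes a variation. Then
$$\delta S=\int d^{12}z\;\delta V_{ij}\,J^{ij}. \tag{30}$$
By supersymmetry, $J^{ij}$ is a covariant superfield. The top component of $\delta V_{ij}$ enters only $\delta X_{ij}$, so $J^{ij}|\propto\delta S/\delta X_{ij}$. The variation of $S$ is built from $\Omega$ and $K$, so each order of $J^{ij}$ lies in $\mathcal A$. Invariance under the gauge transformations $\delta V_{ij}=D^{\alpha k}\Lambda_{\alpha(ijk)}+{\rm c.c.}$ gives
$$D^{(i}_\alpha J^{jk)}=\bar D^{(i}_{\dot\alpha}J^{jk)}=0 . \tag{31}$$

We claim that the part of $J^{ij}$ of any weight $h$ has the form
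$$J_h^{ij}=D^{ij}Y_h+\bar D^{ij}\bar Y_h,\qquad \bar D^i_{\dot\alpha}Y_h=0,\qquad Y_h\in\mathcal A_h . \tag{32}$$

For $h=1$, dimension and charge allow only $X^{ij}$ and, in the AdS case, $\psi^i\psi^j/W$ and its conjugate. The bilinears violate (31). Hence $Y_1=2c_0W$, and $c_0\neq0$ because the bosonic action contains $\vec u^{\,2}$.

For $h\ne1$ we use the three-form description of the tensor multiplet [21]. A solution of (31) defines a closed three-form $\mathsf H$ with no $d\theta^3$ component. Its $\Pi\,d\theta^2$ component is proportional to $\Pi^{\alpha\dot\alpha}d\theta_{\alpha i}\,d\bar\theta_{\dot\alpha j}J^{ij}$, and its other components are spinor derivatives of $J^{ij}$.

First note that a closed $x$-space form of degree at most three, with coefficients in $\mathcal A_h$, has a primitive with coefficients in $\mathcal A_h$. To see this, decompose it by its degree in each of the component fields $W,\bar W,\psi,\bar\psi,X$.

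- If one of these degrees is nonzero, apply the standard homotopy formula for that field, with the other fields as parameters.
- Otherwise the form has degree $h$ in $F_{ab}$. This is impossible for $h<0$. In the flat case the form then depends only on $F_{ab}$ and its derivatives. By the covariant Poincaré lemma [22], it is exact up to an exterior power of the two-form $F$, and that power has form degree $2h>3$.

Applying this successively to the components of $\mathsf H$ with $0,1,2,3$ factors of $d\theta$ gives $\mathsf H=d\mathsf B$, where $\mathsf B$ has coefficients in $\mathcal A_h$. We may project $\mathsf B$ onto its $G$-invariant part.

The $d\theta^2$ component of $\mathsf B$ is $Q$-closed on pure spinors. By the Lemma, subtracting an exact form brings $\mathsf B$ to
$$\mathsf B=Y_{a'}\,\lambda\Gamma^{a'}\lambda+\Pi^a\mathsf B_a(\lambda)+O(\Pi^2).$$
The $d\theta^3$ component of $d\mathsf B$ vanishes, so (24) gives $QY_{a'}=\lambda\Gamma_{a'}\eta$ and $\mathsf B_a=\lambda\Gamma_a\eta$. Thus $Y_4+iY_5$ is chiral, and $\eta$ consists of its spinor derivative and the conjugate. The $SU(2)$ triplet part of the $\Pi\,d\theta^2$ component of $d\mathsf B$ comes only from $\lambda\Gamma_aQ\eta$. Equating it to that of $\mathsf H$ gives (32), with $Y_h$ a constant multiple of $Y_4+iY_5$.

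Substituting (32) into (30), we find for the part of $S$ of weight $h+1$
$$\delta S_{h+1}=\int d^4x\,d^4\theta\;Y_h\,\delta W+{\rm c.c.}$$
For $h\ne-1$, Euler's identity then gives
$$S_{h+1}=\frac1{h+1}\int d^4x\,d^4\theta\;WY_h+{\rm c.c.} \tag{33}$$
In the flat case $h=1,3,5,\dots$, so (33) is the chiral Born–Infeld action announced in Sec. 1.

In the AdS case we can go further for $h<0$. Here $Y_h$ has $\Delta=1$ and $r=2$, so $r-2h=2-2h>0$. The quantity $r-2h$ vanishes on $W$ and is non-positive on all of $\mathcal V$. It equals $-3$ on $\bar\psi$ and $-4$ on $\bar W$. A nonzero $Y_h$ therefore has a pole in $\bar W$, of some order $k\ge1$.

By chirality, the coefficient of $\bar W^{-k}$ vanishes when multiplied by any of the four $\bar\psi^i_{\dot\alpha}$. So it equals $\bar\psi^4P$ for some $P$. Counting $r-2h$ gives
$$4k-12\ge2-2h . \tag{34}$$

If $h\le-3$, then $k\ge5$. The leading pole of $\bar D^4(\bar W^{4-k}P)$ is then a nonzero multiple of $\bar W^{-k}\bar\psi^4P$, so we can subtract it and lower the order of the pole. Repeating this gives $Y_h\in\bar D^4\mathcal A_h$. Then (33) is a full superspace integral, and these are the terms $L_k$ of (2).

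If $h=-1$, then $\bar\psi^4$ already exhausts $\Delta-h=2$. Hence $P=c_1W^{-1}$ up to normalization, and $k=4$. After subtracting $c_1W^{-1}\bar D^4\ln\bar W$, a nonzero remainder would violate (34). So
$$\delta S_0=\int d^{12}z\,\big(c_1\,\delta\!\ln W\,\ln\bar W+{\rm c.c.}\big).$$
The constant $c_1$ is real because the second variation of $S_0$ is symmetric. To see this, let $W_0$ be a real vacuum value and take the variations $\delta_1W=i$ and $\delta_2W=W-W_0$. The antisymmetric part of the second variation is then proportional to ${\rm Im}\,c_1\int d^{12}z\,(W\bar W)^{-1}$. This integral does not vanish, as it contains a term $F^2\bar F^2$.

Therefore $S_0=c_1\int d^{12}z\,\ln W\ln\bar W$, the familiar four-derivative invariant [23]. This proves (2).

&nbsp;

**6. Concluding remarks.** We have extended the Goldstone superfield description of partially broken AdS$_5$ supersymmetry from $SU(2,2|1)$ [4] to $SU(2,2|2)$. The resulting action has eight manifest off-shell supersymmetries and contains the Born–Infeld vector of the D3-brane. In flat space the same proof establishes the $N=4\to N=2$ Born–Infeld action to all orders.

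The closed expression (3) is written in the variables $(y,\chi,A,\vec u)$. Each order of the map (28), and each $L_k$, is found by solving a finite linear system, which the arguments above show to be solvable. We have not summed these series or studied their convergence. Nor have we shown that the flat action coincides, up to a redefinition of $W$, with the particular series of [8, 9].

The natural next step is the full D3-brane on AdS$_5\times S^5$ in $N=2$ superspace. It requires an off-shell hypermultiplet, and hence a version of the Lemma for a multiplet with infinitely many auxiliary fields.

&nbsp;
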